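# Separating words with finite groups: the exponent is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group *separates* two words in the letters $x,y$ if some assignment of group elements to the letters gives the words different values. We show that the order of the smallest group separating two words of length $\ell$ is $\ell^{1+o(1)}$ in the worst case. Equivalently, the shortest inverse-free law valid in all groups of order at most $n$ has length $n^{1+o(1)}$. Earlier lower bounds for the separation problem were subpolynomial.

## 1. Introduction

The separating words problem of Goralčík and Koubek [GK] asks how small a device can distinguish two given words. We study the version in which the device is a finite group, measured by its order. This is the *separating words problem over groups* of Kuntewar, Anoop and Sarma [KAS], which builds on work of Robson [Ro].

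Words are positive, that is, they contain no inverse letters.

- Let $\mathrm{GSep}(\ell)$ be the least $n$ such that any two distinct words in $\{x,y\}^*$ of length at most $\ell$ are separated by some group of order at most $n$.
- Let $\mathrm{Pos}(n)$ be the least $\ell$ for which there are distinct words $w,w'$ of length at most $\ell$ such that $w=w'$ holds identically in every group of order at most $n$.

### Previous results

A separating group of order $n$ gives a separating permutation automaton with $n$ states. So lower bounds for automata apply to $\mathrm{GSep}$. For permutation automata, Bulatov, Karpova, Shur and Startsev [BKSS] proved the lower bound $(3/2-o(1))\log\ell$. Xu and Regan [XR] improved it to $(1-o(1))\log\ell\log\log\ell$. As reported in [Ba], Howe, Huffman, Kohlmeyer and Kruer have announced the same bound for arbitrary deterministic automata.

A better bound for groups is implicit in Kassabov and Matucci [KM]. Their count of normal subgroups applies to positive words, and gives
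$$\mathrm{Pos}(n)\le n^{O(\log n)},\qquad \mathrm{GSep}(\ell)\ge \exp(c\sqrt{\log \ell}).$$
I know of no stronger lower bound for $\mathrm{GSep}$. In the other direction, $\mathrm{GSep}(\ell)=O(\ell^3)$ follows from Bou-Rabee [Bo].

With inverses allowed, there are laws for all groups of order at most $n$ of length $O(n^{3/2})$ [KM], and even $n^{2/3+o(1)}$ (Bradford and Thom [BT]). These laws are nested commutators and do not yield short positive laws. Replacing $x^{-1}$ by a positive power of $x$ in all these groups costs a factor $\mathrm{lcm}(1,\dots,n)=e^{(1+o(1))n}$.

### The new result

**Theorem 1.** There is a constant $C$ such that, for all large $n$,
$$\mathrm{Pos}(n)\le n^{1+C/\log\log n}.$$

An elementary argument gives a matching bound (Proposition 3), so the exponent is determined.

**Corollary 2.** There is a constant $C$ such that, for all large $\ell$,
$$\ell^{\,1-C/\log\log \ell}\le \mathrm{GSep}(\ell)\le C\,\ell\log\ell\log\log\ell .$$
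In particular, $\mathrm{GSep}(\ell)=\ell^{1+o(1)}$ and $\mathrm{Pos}(n)=n^{1+o(1)}$.

Together with [BT], this shows that forbidding inverses lengthens the shortest law for groups of order at most $n$ by a factor of at least $n^{1/3-o(1)}$.

The proof uses the classification of finite simple groups, and the words come from the pigeonhole principle. The theorem concerns group order. The version that counts automaton states remains open, with best upper bound $\ell^{1/4+o(1)}$ [Ba].

### Method

Our first step adapts an idea of [KM]. There, all small element orders are handled at once by one nested word. An element of large order forces, by a theorem of Lucchini, an abelian normal subgroup in which the word dies.

We consider the orders with which elements act on sections of the group.

1. Small orders are handled by nested positive words of length $n^{o(1)}$ (Section 4).
2. What survives has a short normal series of a rigid form (Section 5). This statement is loosely analogous to Lucchini's theorem.
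3. There are only $n^{1+o(1)}$ types of such series. Each type imposes only $n^{o(1)}$ bits of constraints on a word, even if many groups have that type (Sections 6 and 7). One pigeonhole step then treats all types together.

The layer-by-layer construction of laws follows [BT]. Deriving a law from the index of an intersection of kernels appears in [KM, BBKM]. Other borrowed ideas are credited where they occur.

## 2. Separation by affine groups

The following argument is of a standard kind, and I claim no novelty for it.

**Proposition 3.** $\mathrm{GSep}(\ell)=O(\ell\log\ell\log\log\ell)$.

*Proof.* Words of different lengths are separated by the cyclic group of order $\ell+1$. So let $w\ne w'$ have equal length.

Let $x$ and $y$ act on $\mathbb F_p$ by $\xi\mapsto\zeta \xi$ and $\xi\mapsto\zeta \xi+1$, where $\zeta\in\mathbb F_p^*$. The translation parts of $w$ and $w'$ differ by $f(\zeta)$. Here $f\in\mathbb Z[t]$ is nonzero and independent of $p$, has degree less than $\ell$, and has coefficients in $\{0,\pm1\}$.

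Let $A\ge3\sqrt\ell$, and suppose that $f$ vanishes on $\mathbb F_p^*$ for every prime $p\in(A,2A]$. The coefficients of the remainder of $f$ modulo $t^{p-1}-1$ are then divisible by $p$. Their absolute values are at most $\lceil \ell/(p-1)\rceil<p$, so they are zero. Hence the cyclotomic polynomial $\Phi_{p-1}$ divides $f$ for each such $p$, and
$$\ell>\sum_{A<p\le2A}\deg\Phi_{p-1}\gg \frac{A^2}{\log A\,\log\log A}.$$
This fails when $A^2$ is a large constant times $\ell\log\ell\log\log\ell$. For that $A$, an affine group of order at most $4A^2$ separates the words. ∎

## 3. Conventions and quoted results

From now on $n$ is large and implied constants are absolute. Put
$$k=\lfloor\log_2 n\rfloor,\qquad z=\frac{\log n}{\log\log n},\qquad K=\exp\big((\log n)^{1/3}\big),\qquad B=\lceil K^{1+\log_2K}\rceil .$$
Call a quantity *small* if it is at most $e^{O(z)}$, and *tiny* if it is at most $\exp((\log\log n)^{O(1)})$. A tiny quantity raised to the power $O((\log n)^{2/3})$ is small.

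A *substitution* is a pair $(w,w')$ of distinct words of equal length. Applying it to a pair $(a,b)$ of group elements gives $(w(a,b),w'(a,b))$. It *equalizes* $(a,b)$ if these two elements are equal. It is a *law* of a group if it equalizes every pair in that group.

A composition of substitutions is a substitution, and lengths multiply. If $a\equiv b$ modulo a normal subgroup, this remains true after any substitution. A substitution is *cheap* if it depends only on $n$ and has small length. A composition of boundedly many cheap substitutions is cheap.

Let $\mathcal F$ be the free group on $x,y$. Since there are $2^L$ words of length $L$, we have the following.

**Pigeonhole principle.** If $R\trianglelefteq\mathcal F$ has finite index, then some substitution $(w,w')$ of length $\lfloor\log_2[\mathcal F:R]\rfloor+1$ satisfies $w\equiv w'\pmod R$.

We use the following results. In them, $T$ is a finite nonabelian simple group.

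**(F1) Classification.** There are at most two such groups of each order, and all but finitely many are alternating or of Lie type. Both $\mathrm{Out}(T)$ and the Schur multiplier have order $O(\log|T|)$. If $T$ is of Lie type over $\mathbb F_{p^f}$ and its algebraic group has rank $r$, then $|\mathrm{Out}(T)|=O(rf)$ and $\log|T|\asymp r^2f\log p$.

**(F2) Maróti [Ma].** If $T$ is neither alternating nor a Mathieu group, and has a proper subgroup of index at most $j$, then $|T|\le j^{1+\log_2j}$.

**(F3) Landazuri–Seitz [LaS].** There is $c>0$ such that, for $T$ of Lie type and sufficiently large order, every nontrivial irreducible projective representation in non-defining characteristic has degree at least $\exp(c\sqrt{\log|T|})$.

**(F4) Liebeck–Saxl [LiS].** Let $T$ be of Lie type over $\mathbb F_q$ in characteristic at least $5$, and not of type $\mathrm{PSL}_2$. In any nontrivial transitive action of $T$, a nonidentity element fixes at most a fraction $4/(3q)$ of the points.

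**(F5) Glasby [Gl].** A solvable group of order at most $n$ has derived length $O(\log\log n)$.

We also use Steinberg's restriction and tensor product theorems [St], and textbook facts about the Fitting subgroup $F(G)$, the layer $E(G)$, and $F^*(G)=E(G)F(G)$.

Two consequences will be needed repeatedly. First, suppose $\prod T_i$ has order at most $n$. Its outer automorphism group is a product of wreath products, and acts faithfully on $\sum|\mathrm{Out}(T_i)|$ points. By (F1),
$$\mathrm{Out}\Big(\prod T_i\Big)\ \text{embeds in}\ \mathrm{Sym}(O(k)).\tag{1}$$

Second, call $T$ *large* if it is not alternating and $|T|>e^z$. Large groups are of Lie type, and
$$\text{no large group is a section of a permutation group of degree at most }K.\tag{2}$$
To see this, take a minimal subgroup of the permutation group that maps onto $T$. It has a proper point stabilizer. By minimality, the image of this stabilizer is a proper subgroup of $T$, of index at most $K$. Now (F2) gives $|T|\le B<e^z$, a contradiction.

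Call a group $S$ *good* if it is perfect and $S/Z(S)$ is a direct product of large simple groups. The trivial group is good. By (2), a good group acts trivially on every set of size at most $K$.

## 4. Small orders

The first lemma is the positive counterpart of the nested commutator in [KM]. Parts (a) and (b) are due to Xu and Regan [XR]. The recursion has the shape of Mal'cev's nilpotent identities, and the use of $(xy,yx)$ is from [BKSS]. We include proofs for completeness.

**Lemma 4.**

(a) Given positive integers $d_1,\dots,d_r$, some substitution of length at most $2\cdot3^r\max d_i$ equalizes every pair $(a,b)$ for which the order of $ab$ divides some $d_i$.

(b) $\mathrm{Sym}(j)$ has a law of length $\exp(O(j/\log j))$. In particular, $\mathrm{Sym}(O(k))$ has a cheap law.

(c) Some cheap substitution equalizes every pair $(a,b)$ for which $ab$ has order at most $k^{3/2}$.

*Proof.* (a) Put $w_0=x$ and $w_0'=y$. Form $c_i$ by reversing the blocks of equal letters in $w_{i-1}$, and replacing each exponent $e$ by the representative of $-e$ modulo $d_i$ in $[1,d_i]$. Set
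$$w_i=w_{i-1}c_iw'_{i-1},\qquad w_i'=w'_{i-1}c_iw_{i-1}.$$
These words are distinct and have equal length. Each has at most $3^i$ blocks and length at most $3^i\max_j d_j$.

If $x^{d_i}=y^{d_i}=1$, then $c_i=w_{i-1}^{-1}$, so $w_i=w_i'$. This equality persists at later steps. Finally, substitute for $x,y$ the conjugate elements $xy,yx$.

(b) Let $d_0=\prod_{p\le j/\log j}p^{\lfloor\log_pj\rfloor}=\exp(O(j/\log j))$. Every element order in $\mathrm{Sym}(j)$ divides $d_0\prod_{p\in A}p$, where $A$ is some set of primes in $(j/\log j,j]$ with sum at most $j$. We have $|A|\le\log j$, so there are $\exp(O(\log^2j))$ such sets.

Select each prime $p$ in this range independently with probability $j^{-p/(2j)}$. All of a given $A$ is selected with probability at least $j^{-1/2}$. Conditional on this, the logarithm of the product of the selected primes has expectation at most
$$\log^2j+\sum_p j^{-p/(2j)}\log p=O(j/\log j),$$
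by Chebyshev's estimate. By Markov's inequality, with probability at least $j^{-1/2}/2$ the selection contains $A$ and has product $\exp(O(j/\log j))$.

A union bound now gives $O(\sqrt j\log^2j)$ selections, each with product of this size, such that every $A$ lies in one of them. Multiply their products by $d_0$ and apply (a).

(c) Split the positive integers up to $k^{3/2}$ into $O(k^{3/4})$ sets of size $O(k^{3/4})$. Apply (a) to the products of these sets. The length is $\exp(O(k^{3/4}\log k))$, which is small. ∎

The next lemma replaces the vanishing of a commutator in an abelian normal subgroup. A similar iteration was used by Dudík and Schulman [DS] for subsequence counts.

**Lemma 5.** One cheap substitution is a law of every solvable group $X$ of order at most $n$ in which each element acts on each chief factor with order at most $B$.

*Proof.* Let $L=B^5$ and $f(t)=\prod_{d\le B}(t^d-1)^k$. To a word of length $L$ attach the polynomial $\sum t^i$, summed over the positions $i\in[0,L)$ that carry $y$.

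For each derivative of this polynomial of order less than $Bk$, including order zero, record its remainders modulo $t^d-1$ for all $d\le B$. The record consists of at most $B^3k$ integers in $[0,L^{Bk}]$. There are at most $(L+1)^{B^4k^2}<2^L$ records, so two distinct words $w,w'$ have the same record. The difference of their polynomials vanishes to order at least $Bk$ at each root of $f$. Hence it is divisible by $f$.

Let $A$ be a factor of the derived series of $X$, and work modulo the lower of its two terms. Suppose $b=ga$ with $g\in A$. A word of length $L$ evaluates at $(a,b)$ to
$$\Big(\prod_i a^iga^{-i}\Big)a^L,$$
where $i$ runs over the positions of $y$. The group $A$ is filtered by at most $k$ chief factors of $X$, each annihilated by some $a^d-1$ with $d\le B$. So $f(a)$ annihilates $A$, and $w(a,b)=w'(a,b)$.

Thus each application of $(w,w')$ moves the congruence one step down the derived series. By (F5), a composition of length $B^{O(\log\log n)}$ is a law of $X$. This length is small. ∎

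**Lemma 6.** One cheap substitution makes every pair congruent modulo the solvable radical, in every group $X$ of order at most $n$ with no large composition factor.

*Proof.* Factor out the radical. Then $X$ embeds in the automorphism group of its socle, which is a product of nonabelian simple groups.

By (1) and Lemma 4(b), a cheap substitution makes $a\equiv b$ modulo the socle. Now $a$ and $b$ induce the same permutation of the simple factors. Consider one of its cycles, consisting of $j$ copies of $T$. It suffices to equalize the image of the pair in $\mathrm{Aut}(T^j)$. We apply the following substitutions in order, regardless of $T$ and $j$.

First apply Lemma 4(c). Suppose $j>10z$. Since $|T|^j\le n$, we have $|T|\le(\log n)^{1/10}$. The element $ab$ has either one cycle on the factors or two cycles of equal length. Its order is therefore at most $j|\mathrm{Aut}(T)|^2\le k^{3/2}$, and the pair is equalized.

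Next raise both entries to the power $\mathrm{lcm}(1,\dots,\lceil10z\rceil)$, which is small. If $j\le10z$, the pair now lies in $\mathrm{Aut}(T)^j$.

Finally, apply two cheap laws.

- There is only a small number of homomorphisms $\mathcal F\to\mathrm{Aut}(T)$ with $|T|\le e^z$, and each has image of small order. The pigeonhole principle, applied to the intersection of their kernels, gives a cheap law for all these groups.
- If $|T|>e^z$, then $T$ is alternating, and $\mathrm{Aut}(T)\le\mathrm{Sym}(k)$. Lemma 4(b) gives a cheap law for these groups. ∎

## 5. The structure that survives

**Lemma 7.** Let $|G|\le n$. Let $N_1$ be the intersection of the subgroups of $G$ of index at most $K$, and put $X=N_1/F(N_1)$.

(a) $X/Z(X)$ is a direct product of nonabelian simple groups.

(b) $Z(X)$ embeds $G$-equivariantly in a product of abelian groups, on each of which every element of $G$ acts with order at most $B$.

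*Proof.* The group $F(G)$ is the intersection of the centralizers of the chief factors of $G$, and $F(N_1)=N_1\cap F(G)$. So $X$ is a subdirect product of the images $Y$ of $N_1$ in the groups $\bar G=G/C_G(V)$, where $V$ runs over the chief factors. Each $Y$ acts trivially on every $\bar G$-set of size at most $K$.

If $V$ is nonabelian, (1) shows that $Y$ is a normal subgroup of $\mathrm{Inn}(V)$. So $Y$ is a product of nonabelian simple groups.

Suppose $V$ is abelian of characteristic $p$. Then $\bar G$ is an irreducible linear group of degree at most $k$, and its nilpotent normal subgroups have order prime to $p$. Extend scalars to $\overline{\mathbb F}_p$.

An abelian normal subgroup of $\bar G$ has at most $k$ weight spaces. The group $\bar G$ permutes them, and the kernel of this action centralizes the subgroup. This has two consequences.

- $Y$ centralizes every abelian normal subgroup of $\bar G$.
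- $G$ acts on $Z(Y)$ through a subgroup of $\mathrm{Sym}(k)$. By Landau's bound, elements of $\mathrm{Sym}(k)$ have order at most $\exp(O(\sqrt{k\log k}))\le B$.

It follows that $F(Y)$ has class at most two. Otherwise, if its class is $c\ge3$, the subgroup $\gamma_{c-1}(F(Y))$ would be abelian, normal in $\bar G$, and not central in $F(Y)$.

Let $W$ be a homogeneous component of the module under $F(Y)$. An irreducible group of class at most two and degree $\delta$ has scalar centre of index $\delta^2$. So the image of $F(Y)$ in $\mathrm{PGL}(W)$ has order at most $(\dim W)^2$.

Let $D_W$ be the set of scalar multiples of elements of $F(Y)|_W$ that have determinant one. Then $|D_W|\le(\dim W)^3$. The group $\bar G$ acts by conjugation on $\bigsqcup_W D_W$, a set of size at most $k^3\le K$. So $Y$ acts trivially on this set, and hence centralizes $F(Y)$.

By (1), $Y$ induces inner automorphisms on $E(Y)/Z(E(Y))$. It therefore induces inner automorphisms on the perfect group $E(Y)$. Since $F^*(Y)$ contains its own centralizer, we get $Y=E(Y)F(Y)$ with $F(Y)$ central. Thus $Y/Z(Y)$ is a product of nonabelian simple groups.

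Finally, consider the map $X\to\prod Y/Z(Y)$. Its kernel is central. Its image is a subdirect product of nonabelian simple groups, and so is a direct product of such groups. Hence the kernel equals $Z(X)$, and it embeds in $\prod Z(Y)$. ∎

**Lemma 8.** There is a cheap substitution with the following property. Every group $G$ of order at most $n$ has normal subgroups $N_0\le N$, with $N_0$ nilpotent and $N/N_0$ good, such that the substitution is a law of $G/N$.

*Proof.* Keep the notation of Lemma 7, and put $N_0=F(N_1)$. The group $X$ is the product of its centre and its components. Let $N/N_0$ be the product of those components whose simple quotient is large. Then $N\trianglelefteq G$, and by (2) the group $G/N$ has no large composition factor.

Apply Lemma 6. The pair becomes congruent modulo the radical of $G/N$, so it generates a solvable subgroup of $G/N$.

A solvable transitive group of degree at most $K$ has exponent at most $B$. Indeed, it embeds in an iterated wreath product of solvable primitive groups of degrees $j_i$, where $\prod j_i\le K$. These groups are affine, of orders at most $j_i^{1+\log_2j_i}$, and the exponent divides the product of their orders.

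So Lemma 5 equalizes our pair in every permutation representation of $G$ of degree at most $K$. After applying it, we have $a\equiv b\pmod{N_1}$.

In $G/N$, the element $ba^{-1}$ now lies in the radical of $N_1/N$. By Lemma 7(a), this radical is the image $A$ of $Z(X)$. The pair therefore lies in the metabelian group $A\langle a\rangle$. By Lemma 7(b), every element of this group acts with order at most $B$ on the chief factors inside $A$. The chief factors above $A$ are central. A second application of Lemma 5 equalizes the pair. ∎

**Definition.** A *configuration* consists of a group $G$ of order at most $n$, a pair $a,b\in G$, a prime $p$, and normal subgroups
$$N\ge P=P_1>P_2>\dots>P_{c+1}=1$$
with the following properties.

1. $G=N\langle a\rangle$ and $a\equiv b\pmod N$.
2. $P$ is a $p$-group and $N/P$ is good.
3. $0\le c\le2(\log n)^{2/3}+1$.
4. Each layer $P_i/P_{i+1}$ is either centralized by $N$ (*first kind*), or is a chief factor of $G$ not centralized by $N$ (*second kind*).

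If $P=1$ we take $p=2$. Layers of both kinds are centralized by $P$, and so are abelian.

**Proposition 9.** There is a cheap substitution $\sigma$ with the following property. If a substitution $\tau$ equalizes the pair of every configuration, then $\sigma$ followed by $\tau$ is a law of every group of order at most $n$.

*Proof.* Let $\sigma$ be the substitution of Lemma 8 followed by that of Lemma 5. Start with any pair in a group of order at most $n$. Let $(a,b)$ be the pair after the first of these substitutions, and $(a',b')$ the pair after the second.

Take $N_0\le N$ from Lemma 8, and put $G_1=N\langle a\rangle$. This group contains $b$ and embeds in $\prod_pG_1/O_{p'}(N_0)$. We treat each factor separately, so we may assume that $N_0$ is a $p$-group.

Put
$$D=\prod_{i\ge1,\ p^i\le K}(p^i-1)\le B.$$
Let $E$ be the last term of the derived series of $N$, so that $N=EN_0$. Let $W$ be the normal closure in $G_1$ of $E$ and the $p'$-part of $a^D$. Since $W$ is generated by a perfect group and $p'$-elements, it has no nontrivial $p$-quotient.

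The group $G_1/W$ has a normal Sylow $p$-subgroup, with cyclic quotient of order dividing $D$. So it satisfies the hypothesis of Lemma 5, and $a'\equiv b'$ modulo $N'=N\cap W$. Put $P=N_0\cap W$. Then $N'=EP$, and $N'/P\cong N/N_0$ is good.

Take a $G_1$-chief series of $P$. At most $\log n/\log K=(\log n)^{2/3}$ of its factors have order greater than $K$. Let $V$ be a factor of order $p^i\le K$. The group $N_0$ centralizes $V$, and the good group $N/N_0$ acts trivially on it. Hence $V$ is an irreducible module for $\langle a\rangle$, and $a^{p^i-1}$ acts trivially. Therefore $W$ centralizes $V$.

Merge each maximal run of consecutive factors of order at most $K$ into a single layer. On such a layer $W$ stabilizes a normal series, so it induces a $p$-group of automorphisms. Thus $W$, and hence $N'$, centralizes the whole layer.

Put $G=N'\langle a'\rangle$. By Clifford's theorem, each remaining factor is either centralized by $N'$ or has no trivial $N'$-composition factor. In the latter case, refine it into chief factors of $G$. The good group $N'/P$ acts nontrivially on each piece, so each piece has order greater than $K$.

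The resulting series has at most $2(\log n)^{2/3}+1$ layers. With $G$, $N'$ and $(a',b')$ it forms a configuration. So $\tau$ equalizes $(a',b')$. ∎

## 6. Counting types

Let $M=\mathrm{lcm}(1,\dots,\lfloor z\rfloor)^2$, which is small. Given a configuration, put
$$u=a^Mb^M,\qquad v=b^Ma^M,\qquad Q=G/P,\qquad S=N/P,\qquad d=|Q/S|.$$
Then
$$d\,|S|\,|P|\le n.\tag{3}$$
We use the same letters for elements of $G$ and their images in $Q$. Write $S/Z(S)=T_1\times\dots\times T_m$, and let $p_j$ be the defining characteristic of $T_j$. Since each $T_j$ is large, $m\le\log\log n$.

Let the layer $P_i/P_{i+1}$ have order $p^{e_i}$. We attach to it a two-sided ideal $J_i$ of $\mathbb ZQ$ that annihilates it.

- *First kind.* Let $f_i\in\mathbb F_p[t]$ be the product of the characteristic polynomials of $a$ on the $\langle a\rangle$-composition factors of the layer. It is monic of degree $e_i$. Lift it to $\tilde f_i\in\mathbb Z[t]$ with coefficients in $[0,p)$. Let $J_i$ be generated by $p^{e_i}$, $\tilde f_i(a)^{e_i}$, and all $s-1$ with $s\in S$.
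- *Second kind.* Let $J_i$ be the annihilator of the layer.

In both cases,
$$|\mathbb ZQ/J_i|\le p^{e_i^3}\le n^{k^2}.\tag{4}$$
The *type* of the configuration is the isomorphism class of the tuple
$$(Q,\ S,\ aS,\ u,\ v,\ p,\ J_1,\dots,J_c).$$

**Lemma 10.** Fix $Q$, $S$ and the coset $aS$. The number of $S$-conjugacy classes of possible pairs $(u,v)$ in $Q$ is at most a tiny multiple of $\prod_j|T_j|/p_j$.

*Proof.* Since $m\le z$, the elements $a^{\sqrt M}$ and $b^{\sqrt M}$ normalize each $T_j$. Both $u$ and $v$ lie in the fixed coset $a^{2M}S$. So the pair is determined, up to $|Z(S)|^2$ choices, by the pairs it induces in the groups $\mathrm{Aut}(T_j)$. By (F1), $|Z(S)|$ is tiny.

It therefore suffices to show, for $T=T_j$, that the induced pairs form at most $k^{O(1)}|T|/p_j$ orbits under $T$.

The two entries lie in a fixed coset of $T$ and are conjugate in $\mathrm{Aut}(T)$. If the first entry lies in a $T$-class $\mathcal C$, there are at most $|\mathrm{Out}(T)||\mathcal C|$ choices for the second. Summing over $\mathcal C$ gives at most $|\mathrm{Out}(T)||T|$ orbits. This is enough if $p_j\le3$. It is also enough if $|\mathrm{Out}(T)|>z$, because (F1) then gives $\log p_j=O(\log n/z)$, that is, $p_j\le k^{O(1)}$.

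So assume that $p_j\ge5$ and $|\mathrm{Out}(T)|\le z$. Then $a^M$ and $b^M$ induce inner automorphisms of $T$, and the two entries are conjugate elements of $T$. The pair $(1,1)$ gives one orbit. Fix a first entry $g\ne1$, with class $\mathcal C$ and centralizer $C$. By the orbit-counting lemma, the number of $C$-orbits on $\mathcal C$ is at most
$$\frac{|\mathcal C|}{|C|}+\max_{1\ne h\in T}|\mathcal C\cap C_T(h)|.\tag{5}$$

We have $|C|\gg p_j/k$. This is clear if $p_j$ divides the order of $g$. Otherwise $g$ lifts to a semisimple element of the simply connected finite group of Lie type. That element lies in a maximal torus of order at least $p_j-1$, and the centre has order $O(k)$.

The second term of (5) is $O(|\mathcal C|/p_j)$ by (F4). For $T=\mathrm{PSL}_2(q)$ the same bound holds directly, since $|C_T(h)|\le q+1$ and $|\mathcal C|\ge q(q-1)/2$.

So (5) is $O(k|\mathcal C|/p_j)$. Summing over the classes completes the proof. ∎

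**Lemma 11.** Fix $Q$, $S$, $p$ and $e\le k$. The number of irreducible $\mathbb F_pQ$-modules of dimension $e$ on which $S$ acts nontrivially is at most a tiny multiple of $p^e$. It is zero unless $p\in\{p_1,\dots,p_m\}$.

*Proof.* We first count irreducible $\overline{\mathbb F}_pS$-modules $\theta$ of dimension at most $k$. Each is a tensor product of irreducible modules for the universal covers of the $T_j$. If $p\ne p_j$, the $j$-th factor is trivial by (F3), because $\exp(c\sqrt z)>k$. This proves the last assertion.

If $p=p_j$, Steinberg's theorems express the $j$-th factor as a tensor product of Frobenius twists of restricted irreducible modules $L(\lambda)$. There are $O(k)$ possible twists, and at most $\log_2k$ of the tensor factors are nontrivial.

Write $\lambda=\sum\lambda_i\omega_i$ in terms of the $O(k)$ fundamental weights. Restricting to the $i$-th simple root subgroup $\mathrm{SL}_2$ gives $\lambda_i+1\le\dim L(\lambda)\le k$. If $s$ of the $\lambda_i$ are nonzero, the Weyl orbit of $\lambda$ has at least $2^s$ elements, so $s\le\log_2k$. Thus there are $k^{O(\log k)}$ choices for each $\lambda$. Altogether there are $k^{O(m\log^2k)}$ choices for $\theta$, a tiny number.

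An irreducible $\mathbb F_pQ$-module of dimension $e$ is determined by any one of its absolutely irreducible constituents $W$. This constituent is realizable over $\mathbb F_{p^e}$, so $\det W(a)\in\mathbb F_{p^e}$.

Suppose $W$ and $W_0$ both lie over $\theta$. The cyclic group $Q/S$ has an eigenvector on the nonzero space $\mathrm{Hom}_S(W_0,W)$. Hence $W\cong W_0\otimes\chi$ for a linear character $\chi$ of $Q/S$. With $W_0$ fixed, the determinant condition leaves at most $p^e$ values for $\chi(a)^{\dim W_0}$. So there are at most $kp^e$ choices for $\chi$. ∎

**Proposition 12.** There are at most $ne^{O(z)}$ types.

*Proof.* Fix $T_1,\dots,T_m$. The group $S$ is a quotient of the universal cover of $\prod T_j$ by a central subgroup. By (F1), the centre of this cover has tiny order, and hence has a tiny number of subgroups. So the number of choices for $S$ is tiny. Fix $S$, and put $\Lambda=n/|S|$.

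Given $d$, there are at most $|\mathrm{Out}(S)||Z(S)|$ choices for $(Q,S,aS)$, which is again tiny. Indeed, the extension is determined by the automorphism of $S$ induced by an element of $aS$, together with the $d$-th power of that element. The automorphism can be chosen freely within its outer class, and it determines the $d$-th power modulo $Z(S)$.

The number of sequences $(e_1,\dots,e_c)$ is small, by the bound on $c$. Fix one. We claim that there are at most $\Lambda e^{O(z)}$ choices for $d$, $p$, the extension, and the ideals.

*Case 1: $c=0$.* There are at most $\Lambda$ choices for $d$.

*Case 2: some layer is of the second kind.* By Lemma 11, there are at most $m$ choices for $p$, and $p$ fixes $|P|$. By (3), there are at most $\Lambda/|P|$ choices for $d$. The number of choices for $J_i$ is at most a tiny multiple of $p^{e_i}$. This follows from Lemma 11 for the second kind, and from counting monic polynomials for the first kind. So there are at most $|P|e^{O(z)}$ choices for all the ideals, and the claim follows.

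*Case 3: $c\ge1$ and all layers are of the first kind.* Fix $p$. Choose a root $\zeta$ of $f_1$, of degree $h$ over $\mathbb F_p$ and multiplicative order $r$. Then $r$ divides both $p^h-1$ and $d$. Given $h$ and $r$, there are

- at most $r$ choices for $\zeta$;
- at most $\Lambda/(r|P|)$ choices for $d$, by (3);
- at most $|P|/p^h$ choices for $(f_1,\dots,f_c)$ with $f_1(\zeta)=0$.

The product of these three bounds is at most $\Lambda/p$. There are at most $k$ choices for $h$. Since $p^h\le n$, the divisor bound gives $e^{O(z)}$ choices for $r$. Finally, $\sum_{p\le n}1/p=O(\log\log n)$. This proves the claim.

Now apply Lemma 10. The number of types with the given $T_1,\dots,T_m$ is at most
$$e^{O(z)}\,\frac n{\prod_j|T_j|}\,\prod_j\frac{|T_j|}{p_j}=ne^{O(z)}\prod_j\frac1{p_j}.$$
By (F1), there are $O(k^2)$ simple groups of Lie type of order at most $n$ in each characteristic. So the sum of $\prod_j1/p_j$ over all tuples $(T_1,\dots,T_m)$ is at most
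$$\sum_{m\le\log\log n}\big(O(k^2\log\log n)\big)^m,$$
which is tiny. ∎

## 7. The cost of one type

Each configuration gives a homomorphism $\varphi:\mathcal F\to G$ with $x\mapsto u$ and $y\mapsto v$. It need not be surjective.

**Proposition 13.** Let $R^*$ be the intersection of the kernels of $\varphi$ over all configurations of one type. Then $\log[\mathcal F:R^*]$ is small.

*Proof.* The type determines the map $\mathcal F\to Q$. Let $R$ be its kernel and $H\le Q$ its image. Put $\Gamma=\mathcal F/R^*$ and $R_1=R/R^*$. There are finitely many configurations up to isomorphism, so $\Gamma$ is finite. The subgroup $R_1$ embeds in a product of the groups $P$, so it is a $p$-group.

**Step 1: $R_1$ is the normal closure in $\Gamma$ of $r=k^2+2$ elements.** We use the standard cohomological estimate for numbers of relators; compare [Lu].

By Burnside's basis theorem, it suffices to generate $A=R_1/\Phi(R_1)$ by $r$ elements as an $\mathbb F_pH$-module. Let $V$ be an irreducible $\mathbb F_pH$-module. The inflation–restriction sequence for $R\trianglelefteq\mathcal F$ gives
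$$\dim\mathrm{Hom}_H(A,V)\le\dim \mathrm H^1(\mathcal F,V)+\dim \mathrm H^2(H,V).$$
The first term is at most $2\dim V$.

For the second term, restriction to a Sylow $p$-subgroup $H_p$ is injective, and all $H_p$-composition factors of $V$ are trivial. The group $H_p$ has a power-commutator presentation with at most $k^2$ relators, so $\dim \mathrm H^2(H_p,\mathbb F_p)\le k^2$. The second term is therefore at most $k^2\dim V$.

Thus
$$\dim\mathrm{Hom}_H(A,V)\le r\dim V=\dim\mathrm{Hom}_H((\mathbb F_pH)^r,V)$$
for every irreducible $V$. So the largest semisimple quotient of $A$ is a quotient of $(\mathbb F_pH)^r$. By Nakayama's lemma, $A$ is generated by $r$ elements.

**Step 2: a series for $R_1$.** Given $R_i\trianglelefteq\Gamma$ inside $R_1$, the group $R_i/[R_i,R_1]$ is a $\mathbb ZH$-module. Define $R_{i+1}\trianglelefteq\Gamma$ by
$$R_{i+1}/[R_i,R_1]=\big(R_i/[R_i,R_1]\big)\,(J_i\cap\mathbb ZH).$$
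In every configuration of our type, the layer $P_i/P_{i+1}$ is centralized by $P$ and annihilated by $J_i$. By induction, $\varphi(R_i)\le P_i$ for every $\varphi$. Hence $R_{c+1}=1$.

**Step 3: the sizes of the factors.** Suppose $R_i$ is normally generated by $r_i$ elements. Put $\beta=k^2(k+1)$. By (4),
$$\log_2|R_i/R_{i+1}|\le\beta r_i.$$
Choose a set $\Xi\subseteq R_i$ of size at most $(\beta+1)r_i$ that contains the normal generators and generates the group $R_i/R_{i+1}$. Let $L\le R_{i+1}$ be the normal closure in $\Gamma$ of the following elements.

1. For each $\xi\in\Xi$ and $g\in\{x,y\}$, one element $\xi^g\eta^{-1}\in R_{i+1}$ with $\eta\in\langle\Xi\rangle$.
2. The commutators of the elements of $\Xi$ with the $r$ normal generators of $R_1$.
3. At most $|\Xi|$ relators that present $R_i/R_{i+1}$ as an abelian group on $\Xi$.

Work in $\Gamma/L$. By the first family, $\Xi$ generates a normal subgroup, which must be $R_i/L$. The centralizer of this subgroup is normal. By the second family, it contains $R_1/L$. In particular, $R_i/L$ is abelian. By the third family, $|R_i/L|\le|R_i/R_{i+1}|$. Hence $L=R_{i+1}$.

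We may therefore take $r_{i+1}=(r+3)(\beta+1)r_i$. It follows that
$$\log_2|\Gamma|\le\log_2n+\beta\sum_{i\le c}r_i\le k^{O(c+1)}.$$
This is small, because $c=O((\log n)^{2/3})$. ∎

## 8. Proofs of the main results

*Proof of Theorem 1.* Let $R$ be the intersection of the kernels of $\varphi$ over all configurations. By Propositions 12 and 13,
$$\log[\mathcal F:R]\le ne^{O(z)}.$$
The pigeonhole principle gives a substitution of length at most $ne^{O(z)}$ that equalizes $(u,v)$ in every configuration.

Precede it by the cheap substitution $(x^My^M,\,y^Mx^M)$. The result equalizes the pair $(a,b)$ of every configuration. Precede this in turn by the cheap substitution $\sigma$ of Proposition 9. We obtain a law of every group of order at most $n$, of length at most
$$ne^{O(z)}=n^{1+O(1/\log\log n)}.\qquad∎$$

*Proof of Corollary 2.* The upper bound is Proposition 3. For the lower bound, take $C$ from Theorem 1 and put $n=\lfloor\ell^{1-C/\log\log\ell}\rfloor$. For large $\ell$,
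$$\mathrm{Pos}(n)\le n\cdot n^{C/\log\log n}\le n\cdot\ell^{C/\log\log\ell}\le\ell.$$
Hence $\mathrm{GSep}(\ell)>n$. Since $\mathrm{GSep}(\mathrm{Pos}(n))>n$ for every $n$, Proposition 3 also gives $\mathrm{Pos}(n)\gg n/(\log n\log\log n)$. ∎

## References

- [Ba] G. Bathie, *Separating words with $O(n^{1/4+o(1)})$ states*, arXiv:2612.13417.
- [BBKM] I. Biringer, K. Bou-Rabee, M. Kassabov, F. Matucci, *Intersection growth in groups*, Trans. Amer. Math. Soc. 369 (2017).
- [BKSS] A. Bulatov, O. Karpova, A. Shur, K. Startsev, *Lower bounds on words separation: are there short identities in transformation semigroups?*, Electron. J. Combin. 24(3) (2017), P3.35.
- [Bo] K. Bou-Rabee, *Quantifying residual finiteness*, J. Algebra 323 (2010).
- [BT] H. Bradford, A. Thom, *Short laws for finite groups and residual finiteness growth*, Trans. Amer. Math. Soc. 371 (2019).
- [DS] M. Dudík, L. Schulman, *Reconstruction from subsequences*, J. Combin. Theory Ser. A 103 (2003).
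- [GK] P. Goralčík, V. Koubek, *On discerning words by automata*, ICALP 1986.
- [Gl] S. Glasby, *The composition and derived lengths of a soluble group*, J. Algebra 120 (1989).
- [KAS] N. Kuntewar, S. K. M. Anoop, J. Sarma, *Separating words problem over groups*, DCFS 2023.
- [KM] M. Kassabov, F. Matucci, *Bounding the residual finiteness of free groups*, Proc. Amer. Math. Soc. 139 (2011); arXiv:0912.2368.
- [LaS] V. Landazuri, G. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974).
- [LiS] M. Liebeck, J. Saxl, *Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces*, Proc. London Math. Soc. 63 (1991).
- [Lu] A. Lubotzky, *Enumerating boundedly generated finite groups*, J. Algebra 238 (2001).
- [Ma] A. Maróti, *On the orders of primitive groups*, J. Algebra 258 (2002).
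- [Ro] J. M. Robson, *Separating words with machines and groups*, RAIRO Inform. Théor. Appl. 30 (1996).
- [St] R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. 22 (1963).
- [XR] C. Xu, K. Regan, *An improved lower bound for separating words by permutation automata*, arXiv:2610.11098.
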